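\documentclass[twoside,12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}

\title{Maximum principles, speed of propagation and free boundary regularity for the Cahn--Hilliard equation with double obstacle potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the sets occupied by the pure phases in the nonviscous Cahn--Hilliard equation with double obstacle potential, in dimensions two and three. Although the equation is of fourth order, the pure phases obey a weak and a strong maximum principle; in particular, nothing nucleates inside them. If the Lagrange multiplier has mean size at least $\gamma$ in the central part of a ball of pure phase, then in time $\tau$ the interface penetrates the ball by at most $C\tau^{1/4}|\log(\gamma\tau)|^{3/4}$, and the power of the logarithm is optimal. Outside a meagre set of times, the multiplier vanishes nowhere in the interior of the pure phases. For almost every time, each component with a nonzero multiplier is bounded by a $C^{1,\alpha}$ hypersurface, up to a set of harmonic measure zero. The results are local, and they apply to dynamic boundary conditions with a mass constraint on the boundary.

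\vspace{2mm}
\noindent\textbf{AMS (MOS) subject classification:} 35K86, 35R35, 35B50, 80A22.
\end{abstract}

\section{Introduction}

The double obstacle potential has a feature that distinguishes it from the usual potentials in the theory of phase separation. The order parameter can take the pure values $\pm1$ on whole regions, so the interface is a layer with well-defined edges. The subject of this paper is the motion and the shape of these edges.

Let $\Omega\subset\mathbb R^d$, $d=2$ or $3$, be a bounded, connected, smooth domain with boundary $\Gamma$. The order parameter $u$, the chemical potential $\mu$ and the multiplier $\xi$ satisfy
\begin{equation}\label{CH}
\partial_tu-\Delta\mu=0,\qquad \mu=-\Delta u+\xi+\pi(u),\qquad \xi\in\partial I_{[-1,1]}(u).
\end{equation}
Here $I_{[-1,1]}$ is the indicator function of $[-1,1]$ and $\pi$ is Lipschitz continuous, the standard choice being $\pi(u)=-u$. Colli and Fukao \cite{CF15} coupled the Cahn--Hilliard equation with the conditions
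\begin{gather}
\partial_\nu\mu=0,\qquad
\partial_\nu u+\partial_tu_\Gamma-\Delta_\Gamma u_\Gamma+\xi_\Gamma+\pi_\Gamma(u_\Gamma)+\lambda w_\Gamma=0,\label{BC}\\
k_*\le\int_\Gamma w_\Gamma u_\Gamma\,d\Gamma\le k^*,\label{MC}
\end{gather}
where $u_\Gamma$ is the trace of $u$, $\xi_\Gamma$ comes from the convex part of the boundary potential, and $\lambda$ is the multiplier of the constraint \eqref{MC}. They proved well-posedness for potentials that are finite on the whole line, and they characterized the solution through its multipliers.

With the double obstacle potential the constraint $|u|\le1$ acts pointwise, and new questions arise. Can a forced change of the boundary mass create a droplet deep inside a pure phase? How fast can the interface enter a pure phase? Is $\xi$ different from zero where the constraint is attained? Is the edge of a pure phase a regular surface?

Problem \eqref{CH} has been studied since the work of Blowey and Elliott \cite{BE91}. We refer to \cite{KNP95} for the subdifferential approach, to \cite{CF15b,CGS14} for dynamic boundary conditions, and to \cite{BBG11,HW12} for active set methods and optimal control, where the coincidence sets are central objects. We are not aware of published answers to the questions above. For the Allen--Cahn equation one can use the comparison principle \cite{CE94}, which \eqref{CH} does not have. For thin film equations, finite speed of propagation comes from a degenerate mobility \cite{Ber96}, whereas here the mobility is constant. The parabolic biharmonic obstacle problem \cite{NO15} has a different structure, since its multiplier is a source of mass.

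Our answers rest on three observations.
\begin{itemize}
\item The multiplier annihilates $1+u$ and its first two derivatives on the set $\{u=-1\}$. Hence the exponentially weighted $L^2$ estimates of Davies \cite{Dav95} for linear higher order equations remain valid.
\item The fundamental solution of $k^2-\Delta$ is positive, and subharmonic away from its pole. Testing with it exploits the signs of $1+u$ and $\xi$ at the same time.
\item Localizing the natural $H^{-1}$ estimate produces a commutator that is linear in $\xi$. A suitable superposition of those fundamental solutions gives this term a favourable sign, and it becomes an absorption term.
\end{itemize}
For the free boundary we also use Caffarelli's theory \cite{Caf77} of the elliptic obstacle problem. That theory needs a positive right-hand side, and the new point is to prove this positivity.

Two questions are not settled here. We show that strict complementarity in the interior of the pure phases can fail only on a meagre set of times, but we do not show that this set has measure zero. Nor do we decide the corresponding problem for the logarithmic potential, namely strict separation from the pure phases in three dimensions (see \cite{GP25,MZ04}).

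The paper is organized as follows. Section~2 contains the definitions and the statements, and shows that the constrained problem falls within their scope. Section~3 is devoted to the maximum principles. In Section~4 we prove a Gaussian bound, upgrade it to exact vanishing by an iteration over scales, and give an example showing optimality. Section~5 deals with the multiplier and the free boundary.

\begin{itemize}
\item[1.] Introduction
\item[2.] Main results
\begin{itemize}
\item[2.1.] Definition of the solution
\item[2.2.] The Lagrange multiplier as a pressure
\item[2.3.] Behaviour of the pure phases
\item[2.4.] Abstract formulation
\end{itemize}
\item[3.] Maximum principles
\item[4.] Speed of propagation
\begin{itemize}
\item[4.1.] A priori estimates
\item[4.2.] Absorption by the multiplier
\item[4.3.] Iteration over scales
\item[4.4.] Optimality
\end{itemize}
\item[5.] Strict complementarity and the free boundary
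\end{itemize}

\section{Main results}

We write $B_r(x)$ for an open ball, $\langle f\rangle_S$ for the mean value of $f$ on $S$, and $\chi_S$ for the characteristic function of $S$. The Lipschitz constant of $\pi$ is denoted by $L$. All results are stated for the phase $-1$; the change $u\mapsto-u$ gives those for the phase $+1$.

\subsection{Definition of the solution}

No boundary condition enters the following notion.

\paragraph{Definition 2.1.}
{\it Let $J$ be an open interval. A pair $(u,\mu)$ is an interior solution in $\Omega\times J$ if
\begin{itemize}
\item[\rm(S1)] $u\in H^1_{\rm loc}(J;H^1_{\rm loc}(\Omega))$ and $|u|\le1$;
\item[\rm(S2)] $\mu:J\to H^1_{\rm loc}(\Omega)$ is locally bounded and right-continuous;
\item[\rm(S3)] $\partial_tu=\Delta\mu$ in distributions, and for every $t\in J$ the function $\xi(t):=\mu(t)+\Delta u(t)-\pi(u(t))$ lies in $L^2_{\rm loc}(\Omega)$ and belongs to $\partial I_{[-1,1]}(u(t))$ a.e.
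\end{itemize}}

Since $u(t)\in H^2_{\rm loc}(\Omega)$, its first and second derivatives vanish a.e.\ on $\{|u(t)|=1\}$. Thus
\begin{equation}\label{lap}
\Delta u=(\pi(u)-\mu)\chi_{\{|u|<1\}},\qquad \xi\,\Delta u=0 .
\end{equation}
By elliptic regularity, $u(t)$ is locally bounded in $W^{2,6}_{\rm loc}(\Omega)$. Therefore $u$ is continuous in $\Omega\times J$, and $u(t)\in C^1(\Omega)$ for every $t$. For a.a.\ $t$ we have $\Delta\mu(t)\in H^1_{\rm loc}(\Omega)$, so that $\mu(t)\in C^1(\Omega)$ too.

\subsection{The Lagrange multiplier as a pressure}

Put
\[
v:=1+u,\qquad p:=\pi(-1)-\mu,\qquad b:=\pi(-1)-\pi(u),\qquad \eta:=p\,\chi_{\{v=0\}} .
\]
Then $|b|\le Lv$, and on the open set $\{u<1\}$ we have $\eta=-\xi$ and
\begin{equation}\label{sys}
\partial_tv+\Delta p=0,\qquad p=\Delta v+b+\eta,\qquad v\ge0,\quad\eta\ge0,\quad\eta v=0 .
\end{equation}
We call $p$ the pressure. On the pure phase $\{u=-1\}$ it equals $|\xi|$, so strict complementarity means $p>0$ there. Let
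\[
\Lambda_t:=\text{the interior of }\{x\in\Omega: u(x,t)=-1\}.
\]
A connected component of $\Lambda_t$ is called \emph{active} if $p(t)>0$ throughout it, and \emph{neutral} if $p(t)$ vanishes identically in it.

\subsection{Behaviour of the pure phases}

In the four theorems below, $(u,\mu)$ is an interior solution and $t_0<t_1$ belong to $J$.

\paragraph{Theorem 2.1 (maximum principles).}
{\it
\begin{itemize}
\item[\rm(i)] Let $U\subset\Omega\times(t_0,t_1)$ be open, with closure contained in $\Omega\times J$. If $u=-1$ on $\partial U\cap\{t<t_1\}$, then $u=-1$ in $U$.
\item[\rm(ii)] Suppose that at one point $x_0\in\Omega$ we have $u(x_0,t)=-1$ and $p(x_0,t)\le0$ for a.a.\ $t\in(t_0,t_1)$. Then $u=-1$ and $p=0$ in the whole of $\Omega\times(t_0,t_1)$.
\end{itemize}}

By (i), the closure of every component of $\{u>-1\}\cap(\Omega\times(t_0,t_1))$ meets either $\{t=t_0\}$ or the lateral boundary. So a new droplet can be born only at the wall or by splitting off from an existing one, whatever constraint is imposed on $\Gamma$.

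For the next result we use the following assumption.
\begin{itemize}
\item[(A)] For some $R,\rho,M>0$, the closure of $B:=B_{R+\rho}(x_0)$ lies in $\Omega$, $u<1$ on $\overline B\times[t_0,t_1]$, and $\|v(t)\|_{H^2(B)}+\|p(t)\|_{H^1(B)}\le M$ for $t\in[t_0,t_1]$.
\end{itemize}
If $u(t_0)=-1$ on a closed ball $\overline{B_R(x_0)}\subset\Omega$, then (A) holds by continuity, provided that $\rho$ and $t_1-t_0$ are small.

\paragraph{Theorem 2.2 (speed of propagation).}
{\it Assume {\rm(A)} and let $u(t_0)=-1$ in $B_R(x_0)$. Let $t\in(t_0,t_1]$ with $\tau:=t-t_0\le1/2$. There are constants $C,c>0$, depending only on $L,R,\rho,M$, with the following properties.
\begin{itemize}
\item[\rm(i)] For $0<\delta\le R/2$,
\begin{equation}\label{gauss}
1+u(t)\le C\exp\bigl(-c\,\delta^{4/3}\tau^{-1/3}\bigr)\quad\text{in }B_{R-\delta}(x_0).
\end{equation}
\item[\rm(ii)] If $0<\gamma\le1/2$ and $\langle p(s)\rangle_{B_{R/2}(x_0)}\ge\gamma$ for all $s\in[t_0,t]$, then
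\begin{equation}\label{speed}
u(x,t)=-1\quad\text{whenever}\quad|x-x_0|<R-C\tau^{1/4}|\log(\gamma\tau)|^{3/4}.
\end{equation}
\end{itemize}
Both statements are optimal in the following sense.
\begin{itemize}
\item[\rm(iii)] Let $\pi(u)=-u$, $\Omega=B_2(0)$, $x_0=0$, $R=1$, $\rho=1/2$, $M=1$. There is $C_0>0$ such that, for every small $\tau>0$, some interior solution satisfies {\rm(A)} on $[0,\tau]$ and
\begin{gather*}
u(\cdot,0)=-1\ \text{ in }B_1(0),\qquad u(\cdot,\tau)>-1\ \text{ in }B_1(0),\\
1+u(0,\tau)\ge e^{-C_0\tau^{-1/3}},\qquad p\ge e^{-C_0\tau^{-1/3}}\ \text{ in }\Omega\times[0,\tau].
\end{gather*}
\end{itemize}}

Thus the power $3/4$ in \eqref{speed} cannot be lowered, and for interior solutions there is no bound on the speed that is independent of the pressure.

\paragraph{Theorem 2.3 (strict complementarity).}
{\it
\begin{itemize}
\item[\rm(i)] For every $t\in J$, $p(t)$ is harmonic and nonnegative in $\Lambda_t$. Hence each component of $\Lambda_t$ is active or neutral.
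\item[\rm(ii)] A compact subset of an active component of $\Lambda_{t_0}$ is covered by active components of $\Lambda_t$ for all $t$ in a right neighbourhood of $t_0$.
\item[\rm(iii)] Suppose that $u(t)\not\equiv-1$ for every $t$. For $r>0$, let $\mathcal N_r$ be the set of times at which some neutral component contains a ball of radius $r$. Then $\mathcal N_r$ is nowhere dense. In particular, $\xi(t)<0$ throughout $\Lambda_t$ for all $t$ outside a meagre set.
\item[\rm(iv)] For the solution of the problem {\rm(P)} of Subsection~2.4, each $\mathcal N_r$ is also bounded.
\end{itemize}}

We call a point $x\in\Omega\cap\partial\{u(t)>-1\}$ \emph{regular} if $p(x,t)>0$ and, for some $\alpha>0$, the set $\partial\{u(t)>-1\}$ is a $C^{1,\alpha}$ hypersurface near $x$.

\paragraph{Theorem 2.4 (free boundary).}
{\it For a.a.\ $t\in J$, every active component $D$ of $\Lambda_t$ has the following properties.
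\begin{itemize}
\item[\rm(i)] Every point of $\Omega\cap\partial D$ that lies on the boundary of a ball contained in $D$ is regular. The regular points form an open dense subset of $\Omega\cap\partial D$.
\item[\rm(ii)] The remaining points of $\Omega\cap\partial D$ form a set of harmonic measure zero in $D$.
\end{itemize}}

No flatness or thickness of $D$ is assumed. By Theorem~2.3(iv), for the problem (P) this applies, at a.a.\ sufficiently large times, to every component that contains a ball of a prescribed radius.

\subsection{Abstract formulation}

We now check that the constrained problem produces interior solutions. Let $m_0\in(-1,1)$, let $w_\Gamma\in L^2(\Gamma)$ and let $\pi_\Gamma$ be Lipschitz continuous. Following \cite{CF15}, let $V_0$ be the space of functions in $H^1(\Omega)$ with zero mean, normed by $\|\nabla z\|_{L^2}$, and let $F:V_0\to V_0^*$ be the duality map. Set $\mathcal H:=V_0^*\times L^2(\Gamma)$.

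Let $\mathcal K$ be the convex set of the pairs $\boldsymbol z=(z,z_\Gamma)\in V_0\times H^1(\Gamma)$ such that $z_\Gamma$ is the trace of $z$, $|z+m_0|\le1$, and $z_\Gamma+m_0$ satisfies \eqref{MC}. With $\widehat\pi$ and $\widehat\pi_\Gamma$ primitives of $\pi$ and $\pi_\Gamma$, define
\[
\varphi(\boldsymbol z):=\int_\Omega\Bigl(\frac12|\nabla z|^2+\widehat\pi(z+m_0)\Bigr)dx+\int_\Gamma\Bigl(\frac12|\nabla_\Gamma z_\Gamma|^2+\widehat\pi_\Gamma(z_\Gamma+m_0)\Bigr)d\Gamma
\]
on $\mathcal K$, and $\varphi:=+\infty$ elsewhere in $\mathcal H$. This functional is lower semicontinuous and bounded below. Since $\|z\|_{L^2}^2\le\|\nabla z\|_{L^2}\|z\|_{V_0^*}$, there is $\kappa_0>0$ such that
\begin{equation}\label{conv}
\boldsymbol z\mapsto\varphi(\boldsymbol z)+\frac{\kappa_0}2|\boldsymbol z|_{\mathcal H}^2-\frac14\|\nabla z\|_{L^2}^2\quad\text{is convex on }\mathcal K .
\end{equation}
The variational form of \eqref{CH}--\eqref{MC}, with $\xi_\Gamma\in\partial I_{[-1,1]}(u_\Gamma)$ and $u=y+m_0$, is
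\[
\text{(P)}\qquad\boldsymbol y'(t)+\partial\varphi(\boldsymbol y(t))\ni0\ \text{ in }\mathcal H,\qquad\boldsymbol y(0)=\boldsymbol y_0\in\mathcal K .
\]

\paragraph{Proposition 2.1.}
{\it The problem {\rm(P)} has a unique solution, and there is $\mu$ such that $(u,\mu)$ is an interior solution in $\Omega\times(0,\infty)$. Moreover, $u(t)$ is bounded in $H^1(\Omega)$, and $\|\nabla\mu(t)\|_{L^2(\Omega)}\to0$ as $t\to\infty$.}

\paragraph{Proof.}
We use the theory of Lipschitz perturbations of subdifferentials \cite[Chapter~III]{Bre73}. It gives a unique solution, along which $\varphi$ decreases, and $\boldsymbol y'\in L^2(0,\infty;\mathcal H)$. The solution is locally Lipschitz on $(0,\infty)$, and at every $t>0$ its right derivative $\boldsymbol y'_+(t)$ is the element of least norm of $-\partial\varphi(\boldsymbol y(t))$.

By \eqref{conv}, the increment $\boldsymbol e:=\boldsymbol y(\cdot+h)-\boldsymbol y$ satisfies
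\[
\frac d{dt}|\boldsymbol e|_{\mathcal H}^2+\|\nabla e\|_{L^2}^2\le2\kappa_0|\boldsymbol e|_{\mathcal H}^2 .
\]
This yields (S1), as well as $|\boldsymbol y'_+(t)|_{\mathcal H}\le e^{\kappa_0(t-s)}|\boldsymbol y'_+(s)|_{\mathcal H}$ for $t>s>0$. Hence $\boldsymbol y'_+(t)\to0$ as $t\to\infty$. As $t\downarrow s$, every weak limit point of $\boldsymbol y'_+(t)$ lies in $-\partial\varphi(\boldsymbol y(s))$ and has norm at most $|\boldsymbol y'_+(s)|_{\mathcal H}$. By minimality, $\boldsymbol y'_+$ is right-continuous. So $\mu_0:=-F^{-1}y'_+$ satisfies (S2), and $\partial_tu=\Delta\mu_0$.

Fix $t>0$ and put $a:=\mu_0(t)-\pi(u(t))$. For $\omega\in\mathbb R$, let $u^\omega$ minimize
\[
\int_\Omega\Bigl(\frac12|\nabla z|^2-(a+\omega)z\Bigr)dx
\]
among the functions with $|z|\le1$ that have the same trace as $u(t)$. The mean of $u^\omega$ is continuous in $\omega$ and tends to $\pm1$ as $\omega\to\pm\infty$. Choose $\omega=\omega(t)$ so that this mean is $m_0$. By (P), $u(t)$ minimizes the same functional among the competitors with mean $m_0$. Strict convexity gives $u^\omega=u(t)$, and the $H^2_{\rm loc}$ regularity for the obstacle problem gives (S3) with $\mu:=\mu_0+\omega$.

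Finally, take $\zeta\in C^1(\overline\Omega)$, positive in $\Omega$ and zero on $\Gamma$. Since $\xi(1-u^2)=0$,
\[
\omega\int_\Omega\zeta(1-u^2)\,dx=\int_\Omega\Bigl(\nabla u\cdot\nabla\bigl(\zeta(1-u^2)\bigr)-a\,\zeta(1-u^2)\Bigr)dx .
\]
The integral on the left is continuous in $t$. It is positive, because an $H^1$ function with mean in $(-1,1)$ cannot take only the values $\pm1$. Hence $\omega$ is locally bounded and right-continuous, and $\mu$ satisfies (S2). \hfill$\Box$

\section{Maximum principles}

\paragraph{Proof of Theorem 2.1(i).}
We use the following standard fact. If a continuous $H^1$ function $f$ vanishes on the boundary of an open set $O$, then $f\chi_O$ is in $H^1$, with gradient $\chi_O\nabla f$.

Put $z:=v\chi_U$ in $\Omega\times(t_0,t_1)$. Then $\partial_tz=\chi_U\partial_tv$, and $z(t)\to0$ uniformly as $t\downarrow t_0$. At a fixed time, the nonnegative $C^1$ function $v(t)$ vanishes on the boundary of the section of $U$, and so $\nabla v(t)$ vanishes there too. Therefore $z(t)\in H^2(\Omega)$ has compact support, and $\Delta z=\chi_U\Delta v$. By \eqref{lap},
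\[
\frac12\frac d{dt}\int_\Omega z^2dx=-\int_\Omega p\,\Delta z\,dx=-\int_\Omega\bigl(|\Delta z|^2+b\,\Delta z\bigr)dx\le\frac{L^2}4\int_\Omega z^2dx .
\]
The Gronwall lemma gives $z=0$. \hfill$\Box$

\vspace{2mm}
We next introduce a localization that is also used in Section~4. Assume (A), and take $\zeta\in C_c^\infty(B_{R+\rho}(x_0))$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_R(x_0)$. Put
\[
f_1:=2\nabla\zeta\cdot\nabla p+p\Delta\zeta,\qquad f_2:=-2\nabla\zeta\cdot\nabla v-v\Delta\zeta .
\]
Then multiply $v,p,b,\eta$ by $\zeta$, keeping the same names. By \eqref{sys}, in $\mathbb R^d\times[t_0,t_1]$ we have
\begin{gather}
\partial_tv+\Delta p=f_1,\qquad p=\Delta v+b+\eta+f_2,\label{loc}\\
v\ge0,\quad\eta\ge0,\quad\eta v=0,\quad|b|\le Lv,\qquad f_1=f_2=0\ \text{ in }B_R(x_0).\label{loc2}
\end{gather}
All these functions are supported in $B_{R+\rho}(x_0)$, and their $L^2$ norms are bounded by $C$ at each time. Here and in Section~4, $C$ and $c$ denote positive constants depending only on $L,R,\rho,M$. We write $\|\cdot\|$ for the norm of $L^2(\mathbb R^d)$, and integrals without a domain are taken over $\mathbb R^d$.

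Let $E_k$ be the fundamental solution of $k^2-\Delta$. It equals $e^{-k|x|}/(4\pi|x|)$ if $d=3$, and $K_0(k|x|)/(2\pi)$ if $d=2$. We have $\int E_k=k^{-2}$ and, with absolute constants,
\begin{equation}\label{E}
\begin{gathered}
E_k(x)\ge c\,k^{d-2}e^{-2k|x|},\qquad|\nabla E_k(x)|\le C|x|^{1-d},\\
|\nabla E_k(x)|\le Ck\,E_k(x)\quad\text{if }k|x|\ge1 .
\end{gathered}
\end{equation}
Moreover, $\|E_k\|_{L^2(|x|>R)}\le Ce^{-kR}$ for $k\ge1$.

\paragraph{Lemma 3.1.}
{\it Assume {\rm(A)}, and let $k^2\ge\max\{1,2L\}$. Then $Y_k(t):=\int v(x,t)E_k(x-x_0)\,dx$ satisfies}
\[
Y_k'+\frac{k^4}2Y_k\le p(x_0,\cdot)+k^2v(x_0,\cdot)+Ck^2e^{-kR}\quad\text{a.e.\ in }(t_0,t_1).
\]

\paragraph{Proof.}
Take $x_0=0$. For $f\in H^2(\mathbb R^d)$ we have $\int E_k\Delta f=k^2\int E_kf-f(0)$. Applying this to $p$ and to $v$, we obtain from \eqref{loc}
\begin{gather*}
Y_k'=p(0,\cdot)-k^2\int pE_k+\int f_1E_k,\\
\int pE_k=k^2Y_k-v(0,\cdot)+\int(b+\eta+f_2)E_k .
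\end{gather*}
It remains to use $b+\eta\ge-Lv$ and the fact that $f_1$ and $f_2$ vanish in $B_R(0)$. \hfill$\Box$

\paragraph{Proof of Theorem 2.1(ii).}
Let $S$ be the set of points of $\Omega$ at which the hypothesis holds, and let $x\in S$. Since $u(x,\cdot)=-1$ on $[t_0,t_1]$, uniform continuity shows that (A) holds with centre $x$ for some $R=\rho>0$. This radius can be chosen uniformly for $x$ in a compact subset of $\Omega$.

Lemma~3.1 and \eqref{E} give, for $t\in(t_0,t_1]$,
\[
\int_{B_{R/4}(x)}v(t)\le Ce^{kR/2}Y_k(t)\le Ce^{kR/2}\bigl(e^{-k^4(t-t_0)/2}+e^{-kR}\bigr).
\]
Letting $k\to\infty$, we find that $v=0$ in $B_{R/4}(x)\times[t_0,t_1]$. By \eqref{sys}, for a.a.\ $t$ the function $p(t)=\eta(t)$ is harmonic and nonnegative in this ball. It is nonpositive at the centre, so it vanishes identically. Thus $B_{R/4}(x)\subset S$.

It follows that $S$ is open and closed in $\Omega$. Hence $S=\Omega$, and $v=p=0$ in $\Omega\times(t_0,t_1)$. \hfill$\Box$

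\section{Speed of propagation}

In Subsections~4.1--4.3 we assume (A) and work with \eqref{loc}--\eqref{loc2}. We take $x_0=0$ and write $B_r:=B_r(0)$.

\subsection{A priori estimates}

Let $k\ge1$, and consider a weight $\psi=e^\phi$ with
\begin{equation}\label{weight}
\phi\in C^2(\mathbb R^d),\qquad|\nabla\phi|\le k,\qquad|\Delta\phi|\le3k^2 .
\end{equation}
Put $z:=\psi v$ and $\varepsilon:=\sup_t\bigl(\|\psi f_1(t)\|+\|\psi f_2(t)\|\bigr)$.

\paragraph{Lemma 4.1.}
{\it We have
\begin{equation}\label{L2}
\frac d{dt}\|z\|^2+\|\Delta z\|^2\le Ck^4\|z\|^2+C\varepsilon^2 .
\end{equation}
Consequently, for $t_0\le s\le t\le t_1$,}
\begin{equation}\label{grow}
\|z(t)\|\le e^{Ck^4(t-s)}\bigl(\|z(s)\|+C\varepsilon\bigr).
\end{equation}

\paragraph{Proof.}
The function $\psi^2v$ is in $H^2$, so $\Delta(\psi^2v)=0$ a.e.\ on $\{v=0\}$. Hence $\eta\,\Delta(\psi^2v)=0$, and testing \eqref{loc} by $\psi^2v$ gives
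\[
\frac12\frac d{dt}\|z\|^2=\int\psi f_1z-\int(\Delta v+b+f_2)\,\Delta(\psi z).
\]
Both $\psi\Delta v$ and $\psi^{-1}\Delta(\psi z)$ differ from $\Delta z$ by at most $2k|\nabla z|+4k^2z$. Since $\|\nabla z\|^2\le\|z\|\,\|\Delta z\|$, the Young inequality yields \eqref{L2}. Then \eqref{grow} follows from the Gronwall lemma. \hfill$\Box$

\paragraph{Proof of Theorem 2.2(i).}
Choose a smooth function $\theta$ that equals $\delta$ in $B_{R-\delta}$ and $0$ outside $B_R$, with $|\nabla\theta|\le C$ and $|\Delta\theta|\le C/\delta$. For $\ell\ge1/\delta$, the function $\phi:=\ell\theta$ satisfies \eqref{weight} with $k=C\ell$. The weight equals $1$ wherever $v(t_0)$, $f_1$ or $f_2$ is nonzero. So \eqref{grow} gives
\[
\|v(t)\|_{L^2(B_{R-\delta})}\le C\exp(C\ell^4\tau-\ell\delta).
\]
Take $\ell:=c(\delta/\tau)^{1/3}$ with $c$ small. We obtain
\begin{equation}\label{gauss2}
\|v(t)\|_{L^2(B_{R-\delta})}\le C\exp\bigl(-c\,\delta^{4/3}\tau^{-1/3}\bigr).
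\end{equation}
If this choice gives $\ell<1/\delta$, then $\delta^4/\tau\le C$ and \eqref{gauss2} is trivial. Interpolation with the $H^2$ bound in (A) yields \eqref{gauss}. \hfill$\Box$

\subsection{Absorption by the multiplier}

The multiplier has dropped out of \eqref{L2}. To make it visible, we use an estimate of $H^{-1}$ type built on the following kernel.

\paragraph{Lemma 4.2.}
{\it There is an absolute constant $A\ge1$ with the following property. For every $k\ge1$ there are positive radial functions $g$ and $\kappa$ such that
\[
-\Delta g=\delta_0-\kappa,\qquad\int g\le1,\qquad\int\kappa=1,
\]
where $\delta_0$ is the Dirac mass, and}
\begin{equation}\label{ker}
2k|\nabla g|+4k^2g\le\frac\kappa2,\qquad\kappa(x)\ge c\,e^{-4Ak|x|}.
\end{equation}

\paragraph{Proof.}
Put $m:=Ak$, and consider the probability measure $d\sigma:=\frac12m^{1/2}s^{-3/2}ds$ on $(m,\infty)$. Define
\[
g:=\int_m^\infty E_s\,d\sigma(s),\qquad\kappa:=\int_m^\infty s^2E_s\,d\sigma(s).
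\]
The equation and the two integral conditions are immediate, and $g\le\kappa/m^2$. Restricting the integral to $s\in(m,2m)$ and using \eqref{E}, we get the lower bound on $\kappa$.

If $|x|\ge1/m$, the last inequality in \eqref{E} gives $|\nabla g(x)|\le C\kappa(x)/m$. If $|x|<1/m$, we have $|\nabla g(x)|\le C|x|^{1-d}$. In this case we restrict the integral to $s\in(1/|x|,2/|x|)$ and obtain
\[
\kappa(x)\ge c\,|x|^{-d}(m|x|)^{1/2}\ge c\,m|x|^{1-d}.
\]
Thus $|\nabla g|\le C\kappa/m$ everywhere, with $C$ absolute. It suffices to take $A$ large. \hfill$\Box$

\paragraph{Lemma 4.3.}
{\it With $\psi$, $z$, $\varepsilon$ as in Subsection~4.1, the function $Q:=\int z\,(g*z)$ satisfies $0\le Q\le\|z\|^2$ and}
\begin{equation}\label{abs}
Q'+\int\psi\,\eta\,(\kappa*z)\le C\bigl(\|\Delta z\|+k^2\|z\|+\varepsilon\bigr)\|z\| .
\end{equation}

\paragraph{Proof.}
The bounds on $Q$ follow from $z\ge0$, $g\ge0$ and $\int g\le1$. Let $Y:=g*z$. Then $\Delta(\psi Y)=\psi(W-z)$, where
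\[
W:=\kappa*z+2\nabla\phi\cdot\nabla Y+(\Delta\phi+|\nabla\phi|^2)Y .
\]
Since $z\ge0$, \eqref{weight} and \eqref{ker} imply
\[
\tfrac12\,\kappa*z\le W\le\tfrac32\,\kappa*z .
\]
Test \eqref{loc} by $\psi Y$. As $g$ is even and $\eta z=0$, we find
\[
\frac12Q'+\int\psi\,\eta\,W=\int\psi(\Delta v+b+f_2)(z-W)+\int\psi f_1Y .
\]
Now $\|W\|+\|Y\|\le3\|z\|$ and $\|\psi\Delta v\|\le C(\|\Delta z\|+k^2\|z\|)$. This proves \eqref{abs}. \hfill$\Box$

\vspace{2mm}
The second term in \eqref{abs} is linear in $v$, while the others are quadratic. A pressure that is large compared with $v$ therefore forces $v$ to decrease. To state this precisely, fix
\[
N:=21+16A,\qquad K:=N+3 .
\]

\paragraph{Lemma 4.4.}
{\it There is $r_*\in(0,1/3)$, depending only on $L,R,\rho,M$, with the following property. Let $0<r\le r_*$ and $I:=[t-r^4,t]\subset[t_0,t_1]$, and suppose that $B^*:=B_{Kr|\log r|}(y)$ is contained in $B_R$. If
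\[
\sup_{s\in I}\|v(s)\|_{L^2(B^*)}\le r^N\qquad\text{and}\qquad\int_I\int_{B_r(y)}\eta\,dx\,ds\ge r^{10},
\]
then $\|v(t)\|_{L^2(B_r(y))}\le r^{N+2}$.}

\paragraph{Proof.}
Take $k:=1/r$ and $\phi(x):=-(1+k^2|x-y|^2)^{1/2}$. Then \eqref{weight} holds, $\psi\ge e^{-2}$ in $B_r(y)$, and $\psi\le r^K$ outside $B^*$. Hence $\varepsilon\le Cr^{N+3}$, and $\|z\|\le Cr^N$ on $I$. Integrating \eqref{L2} and then \eqref{abs} over $I$, we obtain
\begin{equation}\label{upper}
\int_I\|\Delta z\|^2ds\le Cr^{2N},\qquad\int_I\int\psi\,\eta\,(\kappa*z)\,dx\,ds\le Cr^{2N}.
\end{equation}

Suppose that the conclusion fails, so that $\|z(t)\|\ge e^{-2}r^{N+2}$. For small $r$, \eqref{grow} gives $\|z(s)\|\ge cr^{N+2}$ for every $s\in I$. Let $B':=B_{3r|\log r|}(y)$. We have $\psi\le r^3$ outside $B'$ and $\psi\le r^K$ outside $B^*$, so the $L^2$ norm of $z(s)$ outside $B'$ is at most $Cr^{N+3}$. Therefore
\begin{equation}\label{lower}
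\|z(s)\|_{L^2(B')}\ge cr^{N+2}\quad\text{for all }s\in I .
\end{equation}

Let $I'$ be the set of $s\in I$ with $\|\Delta z(s)\|\le r^{N-6}$. By \eqref{upper}, $|I\setminus I'|\le Cr^{12}$. Since $\|\eta(s)\|\le C$, it follows for small $r$ that
\[
\int_{I'}\int_{B_r(y)}\eta\,dx\,ds\ge\frac12r^{10}.
\]
For $s\in I'$, the embedding $H^2\subset L^\infty$ gives $\|z(s)\|_{L^\infty}\le Cr^{N-6}$. Together with \eqref{lower}, this yields $\|z(s)\|_{L^1(B')}\ge cr^{N+10}$. Points of $B_r(y)$ and $B'$ are at distance at most $4r|\log r|$, so by \eqref{ker}
\[
\kappa*z(s)\ge cr^{16A+N+10}\quad\text{in }B_r(y),\ \text{ for }s\in I' .
\]
The second inequality in \eqref{upper} now gives $cr^{16A+N+20}\le Cr^{2N}$, that is, $c\le Cr$. This is false for small $r$. \hfill$\Box$

\subsection{Iteration over scales}

\paragraph{Proof of Theorem 2.2(ii).}
We may assume that $t=t_1$. Let $c_*>0$ be a small constant and $C_*$ a large one, chosen in this order. Define
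\begin{gather*}
r_j:=2^{-j}c_*\gamma\tau,\qquad R_0:=R-C_*\tau^{1/4}|\log(\gamma\tau)|^{3/4},\\
R_{j+1}:=R_j-Kr_j|\log r_j| .
\end{gather*}
Since $\sum_jr_j|\log r_j|\le C\tau^{1/4}$, the limit $R_\infty$ of the radii satisfies
\[
R-R_\infty\le C\tau^{1/4}|\log(\gamma\tau)|^{3/4}.
\]
We may suppose that $R_\infty\ge3R/4$. Otherwise \eqref{speed} is void, once its constant is multiplied by $4$. We claim that
\begin{equation}\label{ind}
\sup_{s\in[t_0,t_1]}\|v(s)\|_{L^2(B_{R_j})}\le r_j^N\quad\text{for all }j\ge0 .
\end{equation}
Letting $j\to\infty$ then proves \eqref{speed}.

For $j=0$, \eqref{ind} follows from \eqref{gauss2} if $C_*$ is large. Assume \eqref{ind} for some $j$, and write $r:=r_j$. Note that $r\le c_*\gamma$.

\subparagraph{1.} Let $s\in(t_0,t_0+r^4]$. Since $R-R_{j+1}\ge r|\log r|$, \eqref{gauss2} gives
\[
\|v(s)\|_{L^2(B_{R_{j+1}})}\le C\exp(-c|\log r|^{4/3})\le(r/2)^N,
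\]
provided that $c_*$ is small.

\subparagraph{2.} Let $s\in[t_0+r^4,t_1]$ and $I:=[s-r^4,s]$. We bound the multiplier from below on $I$. Put
\[
P:=\int_Ip\,dt,\qquad H:=\int_I\eta\,dt .
\]
In $B_{R_j}$ we have $-\Delta P=v(s)-v(s-r^4)$, and this function has $L^2$ norm at most $2r^N$. Subtracting its Newtonian potential, which is bounded because $d\le3$, we find a harmonic function $h$ in $B_{R_j}$ with $|P-h|\le Cr^N$.

Let $\varrho_r$ be a standard radial mollifier supported in $B_r$. In $B_{R_j-r}$ we have $h=h*\varrho_r$. Moreover, by \eqref{loc} and \eqref{ind},
\[
|(P-H)*\varrho_r|=\Bigl|\int_I(v*\Delta\varrho_r+b*\varrho_r)\,dt\Bigr|\le Cr^{4+N-2-d/2}\le Cr^N
\]
in the same ball. Hence, for some constant $C_1$,
\[
|h-H*\varrho_r|\le C_1r^N\quad\text{in }B_{R_j-r}.
\]
In particular, $h+C_1r^N$ is a nonnegative harmonic function in $B_{R_j-r}$. By the hypothesis on the pressure,
\[
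h(0)=\langle h\rangle_{B_{R/2}}\ge\gamma r^4-Cr^N .
\]
The Harnack inequality in a ball then gives $H*\varrho_r(y)\ge c\gamma r^5-Cr^N$ for $y\in B_{R_j-2r}$. As $\varrho_r\le Cr^{-d}$ and $\gamma\ge r/c_*$, we conclude for small $c_*$ that
\[
\int_I\int_{B_r(y)}\eta\,dx\,dt\ge c\gamma r^{5+d}\ge r^{10}\quad\text{for all }y\in B_{R_{j+1}} .
\]

\subparagraph{3.} For $y\in B_{R_{j+1}}$, the ball $B_{Kr|\log r|}(y)$ lies in $B_{R_j}$. So Lemma~4.4 applies and gives $\|v(s)\|_{L^2(B_r(y))}\le r^{N+2}$. Covering $B_{R_{j+1}}$ by $Cr^{-d}$ such balls, we get
\[
\|v(s)\|_{L^2(B_{R_{j+1}})}\le Cr^{N+2-d/2}\le(r/2)^N
\]
for small $c_*$. Together with Step~1, this proves \eqref{ind} for $j+1$. \hfill$\Box$

\subsection{Optimality}

\paragraph{Proof of Theorem 2.2(iii).}
For $\sigma>0$ and $k\ge1$, let $V$ solve
\[
V''''+k^{-2}V''+\sigma V'-V=0,\qquad V(0)=V'(0)=V'''(0)=0,\quad V''(0)=1 .
\]
In the limiting case $\sigma=k^{-2}=0$ we have $V''(y)=\frac12(\cosh y+\cos y)\ge1$. The characteristic roots $\pm1,\pm i$ are then simple, and each exponential has coefficient $1/4$ in $V''$. Roots and coefficients depend continuously on $(\sigma,k^{-2})$, and the root near $1$ dominates for large $y$. We can therefore fix a small $\sigma>0$ such that, for all large $k$ and all $y\ge0$,
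\[
V''(y)\ge\frac12,\qquad|V^{(i)}(y)|\le Ce^{2y}\quad(0\le i\le4).
\]
In particular, $V(y)\ge y^2/4$.

Given a small $\tau$, define $k$ by $\sigma k^3\tau=2$. With a constant $\Theta$ to be chosen, put
\[
y:=k(\sigma k^3t-1-x_1),\qquad a(t):=e^{-\Theta k-k^4t},
\]
and
\[
(v,p):=\begin{cases}
a(t)\bigl(V(y),\,k^2V''(y)+V(y)\bigr)&\text{if }y>0,\\[1mm]
a(t)\bigl(0,\,k^2\bigr)&\text{if }y\le0 .
\end{cases}
\]
The initial conditions on $V$ make both functions $C^1$ across $\{y=0\}$. For $\pi(u)=-u$ we have $b=v$, and the equation for $V$ shows that \eqref{sys} holds.

On $B_2\times(-\tau,2\tau)$ we have $y\le5k$ and $|k^4t|\le4k/\sigma$. So, if $\Theta$ is large and independent of $k$, then $u:=v-1$ and $\mu:=1-p$ form an interior solution satisfying (A) with $M=1$. The front $\{y=0\}$ is the plane $x_1=-1$ at $t=0$, and the plane $x_1=1$ at $t=\tau$. Finally, both $v(0,\tau)$ and the infimum of $p$ on $B_2\times[0,\tau]$ are at least $e^{-Ck}$, and $k=(2/\sigma)^{1/3}\tau^{-1/3}$. \hfill$\Box$

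\section{Strict complementarity and the free boundary}

From now on, $v$, $p$ and $\eta$ are again the functions of Subsection~2.2, without cut-off.

\paragraph{Proof of Theorem 2.3.}
(i) Let $\overline{B_R(x_0)}\subset\Lambda_t$. Then (A) holds on a short interval starting at $t$. By \eqref{gauss},
\[
\Delta\Bigl(\frac1\tau\int_t^{t+\tau}p\,ds\Bigr)=-\frac{v(t+\tau)}\tau\to0\quad\text{in }B_{R/2}(x_0),\ \text{ as }\tau\downarrow0 .
\]
Since $p$ is right-continuous, $p(t)$ is harmonic in that ball. Also, $p(t)=\eta(t)\ge0$ in $\Lambda_t$. The alternative follows from the strong maximum principle for harmonic functions.

(ii) Let $\overline{B_R(x_0)}$ lie in an active component of $\Lambda_{t_0}$. By right-continuity, $\langle p(t)\rangle_{B_{R/2}(x_0)}\ge\gamma>0$ for $t$ in a right neighbourhood of $t_0$. On a smaller neighbourhood, Theorem~2.2(ii) gives $B_{R/2}(x_0)\subset\Lambda_t$, and the component containing this ball is active by (i). A finite covering concludes the proof.

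(iii) For a ball $B\subset\Omega$, let $\mathcal N(B)$ be the set of times at which $v=p=0$ in $B$. Suppose that $\mathcal N(B)$ is dense in an interval. The continuity of $v$ and the right-continuity of $p$ then give $v=p=0$ in $B$ throughout the interior of that interval. By Theorem~2.1(ii), $u\equiv-1$ there, which is excluded. Thus $\mathcal N(B)$ is nowhere dense.

There is a finite family of balls of radius $r/2$ in $\Omega$ such that every ball of radius $r$ in $\Omega$ contains one of them. Hence $\mathcal N_r$ is nowhere dense, and $\bigcup_n\mathcal N_{1/n}$ is meagre.

(iv) If $\mathcal N_r$ were unbounded, there would be a ball $B$ and times $t_n\to\infty$ in $\mathcal N(B)$. By Proposition~2.1 and the Poincar\'e inequality, $p(t_n)\to0$ in $H^1(\Omega)$. By \eqref{lap}, a subsequence of $u(t_n)$ converges weakly in $H^2_{\rm loc}(\Omega)$ and locally uniformly. The limit $u_\infty$ is a stationary interior solution with zero pressure, and it equals $-1$ in $B$. Theorem~2.1(ii) gives $u_\infty\equiv-1$. This is impossible, since the mean of $u_\infty$ is $m_0$. \hfill$\Box$

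\vspace{2mm}
For Theorem~2.4 we need the classical dichotomy for the obstacle problem. It is due to Caffarelli \cite{Caf77}; see \cite{FGS15} for H\"older continuous data.

\begin{quote}
Let $v\ge0$ solve $\Delta v=f\chi_{\{v>0\}}$ near $x\in\partial\{v>0\}$, where $f$ is positive and H\"older continuous. Then either $\partial\{v>0\}$ is a $C^{1,\alpha}$ hypersurface near $x$, or the quadratic blow-up of $v$ at $x$ is a nonzero quadratic polynomial. In the second case, $\{v=0\}$ has density zero at $x$.
\end{quote}

This applies, with $f=p-b$, at the free boundary points where $p>0$. The next lemma deals with the other points. It concerns a fixed time at which $w:=\partial_tv=-\Delta p$ belongs to $H^1_{\rm loc}(\Omega)$.

\paragraph{Lemma 5.1.}
{\it Let $x\in\Omega$ satisfy $v(x)=p(x)=0$. Then, for small $r$,}
\[
\langle\eta\rangle_{B_{r/2}(x)}\le C\,m(r),\qquad\text{where}\quad m(r):=\int_0^rs\,\langle|w|\rangle_{B_s(x)}\,ds .
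\]

\paragraph{Proof.}
All balls are centred at $x$, and they are so small that $u<1$ in them. We have $p(x)=0$ and
\[
\frac d{ds}\langle p\rangle_{\partial B_s}=-\frac sd\langle w\rangle_{B_s},
\]
so $|\langle p\rangle_{\partial B_s}|\le m(r)$ for $s\le r$.

Let $G_r$ be the Green function of $B_r$ with pole $x$. It is radial and positive, its integral is $r^2/(2d)$, and $G_r\ge cr^{2-d}$ in $B_{r/2}$. Since $v(x)=0$, we have $\langle v\rangle_{\partial B_r}=\int_{B_r}G_r\Delta v$. Put $n(r):=\sup_{s\le r}\langle v\rangle_{\partial B_s}$. By \eqref{sys},
\[
\langle v\rangle_{\partial B_r}+\int_{B_r}G_r\eta=\int_{B_r}G_r(p-b)\le r^2m(r)+Lr^2n(r).
\]
Both terms on the left are nonnegative, and the right-hand side increases with $r$. For small $r$ we deduce first that $n(r)\le2r^2m(r)$, and then that $\int_{B_r}G_r\eta\le2r^2m(r)$. The assertion follows. \hfill$\Box$

\paragraph{Proof of Theorem 2.4.}
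Fix a time $t$ at which $v$ is differentiable with values in $H^1_{\rm loc}(\Omega)$ and $w:=\partial_tv(t)=-\Delta p(t)$. Almost every time has this property. We omit $t$ from the notation. Let $D$ be an active component. Every point of $\Omega\cap\partial D$ belongs to $\partial\{v>0\}$, and $p=\eta$ a.e.\ in $D$.

(i) Suppose that $x\in\Omega\cap\partial D$ lies on the boundary of a ball contained in $D$. The positive harmonic function $p$ is bounded below in that ball by a multiple of the distance to its boundary. Hence $\langle\eta\rangle_{B_r(x)}\ge cr$ for small $r$.

On the other hand, $w\in L^6_{\rm loc}(\Omega)$ gives $m(r)=O(r^{3/2})$. Lemma~5.1 therefore excludes $p(x)=0$. The set $\{v=0\}$ has positive lower density at $x$, so $x$ is regular by the dichotomy. Points that can be touched by an interior ball are dense in $\Omega\cap\partial D$, and the set of regular points is open by definition.

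(ii) Let $G$ be the Green function of $D$ with a fixed pole $x^*$, extended by zero outside $D$. After a change on a polar set, $G$ is subharmonic in $\mathbb R^d\setminus\{x^*\}$. Its Riesz measure there is the harmonic measure $\omega_D$ with pole $x^*$, and $\omega_D$ does not charge polar sets (see \cite{AG01}). Testing with a cut-off function, we get for $x\in\partial D$ and small $r$
\begin{equation}\label{hm}
\omega_D(B_{r/2}(x))\le Cr^{d-2}\langle G\rangle_{B_r(x)} .
\end{equation}
We show that
\begin{equation}\label{small}
\langle G\rangle_{B_r(x)}=o(r^2)\quad\text{as }r\to0
\end{equation}
at all nonregular points $x\in\Omega\cap\partial D$ outside a polar set.

Suppose first that $p(x)>0$. Then $D$ has density zero at $x$, by the dichotomy. The sub-mean value property gives
\[
\sup_{B_{r/2}(x)}G\le2^d\,\frac{|D\cap B_r(x)|}{|B_r(x)|}\,\sup_{B_r(x)}G .
\]
Iterating, we see that $G$ vanishes at $x$ faster than any power, and \eqref{small} holds.

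Suppose next that $p(x)=0$. We use two facts from \cite{AH96}. A sequence converging in $H^1$ has a subsequence converging outside a polar set, and an $H^1$ function has Lebesgue points outside a polar set. On $\{v(t)=0\}$, the continuous functions $(v(t+h)-v(t))/h$ are nonnegative for $h>0$ and nonpositive for $h<0$. They converge to $w$ in $H^1_{\rm loc}(\Omega)$. Hence
\[
\langle|w|\rangle_{B_r(x)}\to0\quad\text{as }r\to0
\]
for every $x\in\{v=0\}$ outside a polar set. At such a point $m(r)=o(r^2)$, and Lemma~5.1 gives $\langle\eta\rangle_{B_r(x)}=o(r^2)$. Since $p$ is positive and harmonic in $D$, the maximum principle on an exhaustion of $D$ shows that $G\le Cp$ in $D$, away from a neighbourhood of $x^*$. So $G\le C\eta$ a.e.\ near $x$, and \eqref{small} follows.

By \eqref{hm} and \eqref{small}, $\omega_D(B_r(x))=o(r^d)$ at every nonregular point outside a polar set. A Radon measure gives no mass to the set where its derivative with respect to Lebesgue measure vanishes \cite[Chapter~2]{Mat95}. Thus the nonregular points form an $\omega_D$-null set. \hfill$\Box$

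\end{document}
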